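\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{\Omega^c}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Wloc}{W^{s,p}_{\mathrm{loc}}}
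\newcommand{\Vsp}{V^{s,p}}
\newcommand{\Vspo}{V^{s,p}_0}
\newcommand{\Csp}{C_{s,p}}
\newcommand{\ut}{\tilde u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title{Resolutivity and invariance of Perron solutions with discontinuous
data for nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We study Perron solutions for operators of fractional $p$-Laplace type with
measurable kernels in arbitrary bounded open sets. We show that the upper
Perron solution of any function that is bounded from below is invariant under
perturbations on sets of capacity zero. Bounded semicontinuous functions are
resolutive, and so are characteristic functions of Borel sets. For every
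$p\ne2$, however, there is a bounded open set with a nonresolutive Borel
function taking only three values. Thus Brelot's resolutivity theorem for
bounded Borel data holds precisely when $p=2$. Under an exterior measure
density condition, all bounded measurable data are resolutive for all $p$.
The main tool is a Caccioppoli inequality for the difference of two solutions
which does not involve their energies.

\medskip
\noindent\emph{Key words and phrases}: Borel determinacy, capacity, comparison
principle, fractional $p$-Laplacian, invariance, Perron solution, resolutivity.

\medskip
\noindent\emph{Mathematics Subject Classification} (2020):
Primary: 35R11. Secondary: 03E60, 31C45, 35J66.}

\section{Introduction}

This paper is about the Perron method with discontinuous data for the equation
$\LL u=0$, where
\[
\LL u(x)=2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy.
\]
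Here $n\ge1$, $0<s<1<p<\infty$, and $k$ is symmetric and measurable with
\begin{equation}\label{eq-k}
\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda
\end{equation}
for some $\Lambda\ge1$. The model operator is the fractional $p$-Laplacian
$(-\Delta_p)^s$.

Let $\Om\subset\Rn$ be nonempty, bounded and open. We use the Perron solutions
of Bj\"orn--Bj\"orn--Kim~\cite{BBK}. Superharmonic functions and the capacity
$\Csp$ are recalled in Section~\ref{sec-prelim}. A property holds
\emph{quasieverywhere} (q.e.) if it fails only on a set of capacity zero.

\begin{deff}
For $g:\Omc\to[-\infty,\infty]$, let $\UU_g$ be the class of all
$u:\Rn\to(-\infty,\infty]$ that are $\LL$-superharmonic and bounded from below
in $\Om$ and satisfy
\[
u\ge g\ \text{in }\Omc\qquad\text{and}\qquad
\liminf_{\Om\ni y\to x}u(y)\ge g(x)\ \text{for all }x\in\bdy\Om.
\]
The \emph{upper} and \emph{lower Perron solutions} are
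$\uP g=\inf_{u\in\UU_g}u$ and $\lP g=-\uP(-g)$. If they agree, then $g$ is
\emph{resolutive} and we write $Pg$ or $P_\Om g$.
\end{deff}

The two basic questions are which data are resolutive, and which changes of
the data leave the solution unaffected. Lindgren--Lindqvist~\cite{LL} treated
continuous data for $(-\Delta_p)^s$. Let $\CC$ be the class of bounded
measurable functions on $\Omc$ that are continuous at each point of $\bdy\Om$.
By \cite[Theorem~1.4]{BBK}, every $g\in\CC$ is resolutive, and $Pg$ does not
change in $\Om$ when $g$ is altered on a set of capacity zero. Theorem~9.4
in~\cite{BBK} gives the same conclusions for certain data of finite energy
that are continuous at quasievery boundary point. As far as we know, these are
the strongest results available for $p\ne2$. The later papers
\cite{BBK2,BBK3} are devoted to irregular points, polar sets and fine
continuity.

Our first result is that invariance needs no continuity, measurability or
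finite energy.

\begin{thm}\label{thm-inv}
\textup{(Invariance)}
Let $g_1,g_2:\Omc\to[-\infty,\infty]$ be equal q.e. If $g_1$ is bounded from
below, then $\uP g_1=\uP g_2$ in $\Om$. If $g_1$ is bounded from above, then
$\lP g_1=\lP g_2$ in $\Om$.
\end{thm}

Next we turn to resolutivity. Each of (a) and (c) below contains
\cite[Theorem~1.4]{BBK}.

\begin{thm}\label{thm-res}
A bounded measurable function $g:\Omc\to\R$ is resolutive in each of the
following cases\/\textup:
\begin{enumerate}
\item $g$ is continuous at quasievery point of $\bdy\Om$.
\item $g$ is upper or lower semicontinuous.
\item $g=g_1\chi_E+g_0\chi_{\Omc\setm E}$, where $g_0,g_1\in\CC$, the set
$E\subset\Omc$ is measurable and $E\cap\bdy\Om$ is a Borel set.
\item $\Om$ satisfies the measure density condition
\begin{equation}\label{eq-dens}
\inf_{x\in\bdy\Om}\ \inf_{0<r<1}r^{-n}|B(x,r)\setm\Om|>0.
\end{equation}
\end{enumerate}
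In all cases, if $h:\Omc\to[-\infty,\infty]$ vanishes q.e., then $g+h$ is
resolutive and $P(g+h)=Pg$ in $\Om$.
\end{thm}

By (d), all bounded measurable data are resolutive in a Lipschitz domain.
By (c), every Borel function with two real values is resolutive in every
bounded open set. This suggests that all bounded Borel functions should be
resolutive, as in Brelot's theorem~\cite{Brelot} for harmonic functions. We
show that this is false as soon as the equation is nonlinear, and that three
values suffice.

\begin{thm}\label{thm-brelot}
Let $n$, $s$, $p$ and $k$ be arbitrary as above.
\begin{enumerate}
\item If $p=2$, then every bounded Borel function on $\Omc$ is resolutive.
\item If $p\ne2$, then there are a compact set $K\subset B(0,1)$ of measure
zero and disjoint relatively open sets $U_+,U_-\subset K$ such that
$\chi_{U_+}-\chi_{U_-}$ is not resolutive for $\Om=B(0,1)\setm K$.
\end{enumerate}
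\end{thm}

In particular, the bounded resolutive functions need not form a vector space.
Part~(a) is included for completeness. For $(-\Delta)^s$ and a different upper
class it goes back to Bliedtner--Hansen~\cite{BH}.

All these results rest on a Caccioppoli inequality (Lemma~\ref{lem-cacc})
which controls the difference of two bounded solutions even when both have
infinite energy. Its first consequence is the following comparison principle.
Part~(a) contains the uniqueness assertion of \cite[Theorem~1.6]{BBK}. Note
that neither $u$ nor $v$ needs to have boundary limits.

\begin{thm}\label{thm-comp}
Let $u$ be a subsolution and $v$ a supersolution in $\Om$, both bounded in
$\Rn$, with $u\le v$ a.e.\ in $\Omc$. Then $u\le v$ a.e.\ in $\Om$, provided
that
\begin{enumerate}
\item $\limsup_{\Om\ni y\to x}(u(y)-v(y))\le0$ for quasievery $x\in\bdy\Om$, or
\item $\Om$ satisfies \eqref{eq-dens}.
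\end{enumerate}
\end{thm}

Let us comment on related work and on the origin of the methods. For local
equations, comparison with an exceptional boundary set is proved in
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~7]{HKM} when one of the functions
has finite energy. For $(-\Delta_p)^s$ with zero exterior data, a uniqueness
result without prescribed boundary limits appears in~\cite{Large}. The use of
obstacle problems to prove invariance comes from
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} and~\cite{BBK}.

Theorem~\ref{thm-res}(c) relies on Martin's Borel determinacy
theorem~\cite{M75}. Our game is modelled on the one in his work on Blackwell
games~\cite{M98}. Such games are also used to approximate Borel sets by closed
ones in Ashkenazi-Golan--Flesch--Predtetchinski--Solan~\cite{AFPS}. The new
step here is the reduction of the Dirichlet problem to a tree.

The counterexample exploits the nonadditivity of nonlinear harmonic measure.
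This phenomenon is known on trees from
Alvarez--Rodr\'iguez--Yakubovich~\cite{ARY} and
Kaufman--Llorente--Wu~\cite{KLW}, and in the half-plane from
Llorente--Manfredi--Wu~\cite{LMW}. Lemma~\ref{lem-median} is a simple instance
of it.

For the local $p$-Laplacian, the resolutivity of Borel functions is asked about
in Peres--Sheffield~\cite[Question~6.1]{PS}. Theorem~\ref{thm-brelot} answers
the nonlocal version of this question. We make no claim about the local
equation. Nor do we treat resolutivity of unbounded data beyond the
perturbations in Theorem~\ref{thm-res}.

Section~\ref{sec-prelim} collects the known results that we use. The
Caccioppoli inequality, Theorem~\ref{thm-comp} and
Theorem~\ref{thm-res}(a),\,(d) are proved in Section~\ref{sec-cacc}.
Section~\ref{sec-inv} deals with invariance and semicontinuous data, and
Section~\ref{sec-borel} with Borel sets. Theorem~\ref{thm-brelot} is proved in
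Section~\ref{sec-ex}.

\section{The nonlocal equation and known results}\label{sec-prelim}

\emph{In what follows, $\Om$ and $G$ denote nonempty bounded open subsets of
$\Rn$. A function on $\Rn$ is called bounded only if it is bounded on all of
$\Rn$.}

\medskip
Put $\Phi(t)=|t|^{p-2}t$, $d\mu=k(x,y)\,dy\,dx$,
\[
[u]^p=\iint|u(x)-u(y)|^p\,d\mu\quad\text{and}\quad
\E(u,\xi)=\iint\Phi(u(x)-u(y))(\xi(x)-\xi(y))\,d\mu,
\]
where unmarked double integrals are over $\Rn\times\Rn$. The space $\Vsp(G)$
consists of the measurable functions $u$ on $\Rn$ with
\[
\|u\|^p_{\Vsp(G)}:=\int_G|u|^p\,dx+\iint_{G\times\Rn}|u(x)-u(y)|^p\,d\mu<\infty,
\]
and $\Vspo(G)$ is the closure of $C_c^\infty(G)$ in it. Membership in these
spaces is understood up to null sets. If $u=0$ a.e.\ outside $G$, then the
Poincar\'e inequality $\|u\|_{L^p}\le C[u]$ holds. The space $\Vspo(G)$, normed
by $[\,\cdot\,]$, is reflexive and compactly embedded in $L^p(G)$,
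see~\cite{DPV}. The bounded functions in $\Vsp(G)$ form an algebra which is
stable under composition with Lipschitz functions. If $G\Subset\Om$, this
algebra contains every bounded function in $\Wloc(\Om)$.

The capacity $\Csp(E)$ is the infimum of $\|\psi\|^p_{\Wsp(\Rn)}$ over all
$0\le\psi\le1$ that equal $1$ in an open set containing $E$, see
\cite[Lemma~5.7]{BBK}. Sets of capacity zero have measure zero.

Let $d\nu=(1+|y|)^{-n-sp}\,dy$. A function $u\in\Wloc(\Om)$ with
$\int|u|^{p-1}\,d\nu<\infty$ is a \emph{supersolution} in $\Om$ if
$\E(u,\xi)\ge0$ for all $0\le\xi\in C_c^\infty(\Om)$. It is a
\emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is
both. Solutions that are continuous in $\Om$ are called
\emph{$\LL$-harmonic}.

Following Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP}, a measurable, a.e.\
finite function $u$ with $\int u_-^{p-1}\,d\nu<\infty$ is
\emph{$\LL$-superharmonic} in $\Om$ if it is lower semicontinuous and
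$>-\infty$ in $\Om$, and has the following property. If $G\Subset\Om$ and
$v\in C(\overline G)$ is a solution in $G$ with $v_+\in L^\infty(\Rn)$ and
$v\le u$ in $G^c$, then $v\le u$ in $G$. This notion is insensitive to changes
on null subsets of $\Omc$ and is preserved under taking minima. We set
$\hat u(x)=\essliminf_{y\to x}u(y)$ for $x\in\Om$, and $\hat u=u$ in $\Omc$.

\begin{lem}\label{lem-spaces}
\textup{(\cite[Section~2]{BBK})}
Let $0\le\xi\in\Vsp(G)$.
\begin{enumerate}
\item If $\supp\xi\Subset G$, or if $\xi\le\zeta$ for some $\zeta\in\Vspo(G)$,
then $\xi\in\Vspo(G)$.
\item Let $u$ be a supersolution in $G$. Then $\E(u,\xi)\ge0$ if
$\supp\xi\Subset G$, and also if $u\in\Vsp(G)$ and $\xi\in\Vspo(G)$.
\item If $\xi\in\Vspo(G)$, then $\min\{\xi,1\}$ is a limit in $\Vspo(G)$ of
Lipschitz functions $0\le\eta\le1$ with compact support in $G$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm-known}
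\textup{(\cite{DKP} and \cite[Theorems~1, 9, 10 and~12]{KKP})}
\begin{enumerate}
\item A uniformly bounded family of $\LL$-harmonic functions in $\Om$ is
locally equicontinuous in $\Om$ and bounded in $\Wsp(G)$ for each
$G\Subset\Om$.
\item If uniformly bounded supersolutions in $\Om$ converge a.e.\ in $\Rn$,
then the limit is a supersolution in $\Om$.
\item If $u$ is a supersolution, then $\hat u=u$ a.e.\ and $\hat u$ is
$\LL$-superharmonic. If $u$ is $\LL$-superharmonic, then $\hat u=u$, and if it
is also bounded, then it is a supersolution.
\end{enumerate}
\end{thm}

By (c), if a continuous function lies below an $\LL$-superharmonic function
a.e.\ in $\Om$, then it does so everywhere in $\Om$. The next result describes
the solution of the obstacle problem with obstacle and exterior data $g$.

\begin{thm}\label{thm-obst}
\textup{(Kim--Lee~\cite[Theorem~4.9]{KL} and \cite[Theorem~3.2 and
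Lemma~3.5]{BBK})}
Let $g\in\Vsp(G)$. There is an $\LL$-superharmonic supersolution $u$ in $G$
with $u-g\in\Vspo(G)$, $u\ge g$ a.e.\ and $u=g$ in $G^c$, such that
$\E(u,\xi)\le0$ whenever $\xi\in\Vspo(G)$ and $\xi\le u-g$ a.e. Moreover,
$u\le v$ a.e.\ for every supersolution $v\in\Vsp(G)$ in $G$ with $v\ge g$
a.e.\ in $\Rn$.
\end{thm}

\begin{thm}\label{thm-BBK}
\textup{(\cite[Section~1]{BBK})}
\begin{enumerate}
\item For every $g$ we have $\lP g\le\uP g$, and in $\Om$ the function $\uP g$
is continuous or identically $\pm\infty$. If $\UU_g\ne\varnothing$, then
$\uP g=g$ in $\Omc$.
\item If $g$ is bounded and measurable, then $\uP g$ is $\LL$-harmonic in
$\Om$. Every $g\in\CC$ is resolutive.
\item There is a set $I_\Om\subset\bdy\Om$ with $\Csp(I_\Om)=0$ such that
$\lim_{\Om\ni y\to x}\uP g(y)=g(x)$ whenever $x\in\bdy\Om\setm I_\Om$ and $g$
is bounded and continuous at $x$. If $\Om$ satisfies the exterior cone
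condition, then $I_\Om=\varnothing$.
\end{enumerate}
\end{thm}

We call $G$ \emph{cubical} if it is the interior of a finite union of closed
dyadic cubes. Such sets satisfy the exterior cone condition and
\eqref{eq-dens}, and they exhaust $\Om$.

\section{A Caccioppoli inequality for differences}\label{sec-cacc}

Given $u$ and $v$, we write in this section
\begin{gather*}
w=u-v,\qquad f=w_+,\qquad A=\{x\in\Rn:w(x)>0\},\\
D(x,y)=\Phi(u(x)-u(y))-\Phi(v(x)-v(y)).
\end{gather*}
We also put $\gamma=\min\{1,p-1\}$ and recall that
\begin{equation}\label{eq-Phi}
\Phi(a)-\Phi(b)\simeq(|a|+|b|)^{p-2}(a-b)\quad\text{for }a>b,
\end{equation}
with comparison constants depending only on $p$.

\begin{lem}\label{lem-cacc}
Let $u,v,\eta\in\Vsp(G)$ be bounded, with $0\le\eta\le1$ and $\eta f=0$ a.e.\
in $G^c$. Assume that
\begin{equation}\label{eq-test}
\E(u,\xi)\le0\le\E(v,\xi)\quad
\text{whenever $\xi\in\Vsp(G)$ and $0\le\xi\le\eta f$ a.e.,}
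\end{equation}
and that, for some $M\ge1$,
\begin{equation}\label{eq-M}
|u|+|v|\le M(1+w_-)\quad\text{a.e.\ in }\Rn.
\end{equation}
Then, with $C$ depending only on $p$ and $M$,
\[
[\eta f^3]^p+\iint_{A\times A^c}D(x,y)f(x)\eta(x)^p\,d\mu
\le C\|f\|_\infty^\gamma\iint\min\{f(x),f(y)\}|\eta(x)-\eta(y)|^p\,d\mu .
\]
\end{lem}

Testing the difference of the equations produces an error involving the
energies of $u$ and $v$ on $A$. Testing the equations separately bounds those
energies by the good term from the first test. The proof combines the two
estimates.

\begin{proof}
On $A$ we have $|u|,|v|,f\le M$. Hence
\[
\xi_1=f\eta^p,\qquad\xi_2=(M+u)f^2\eta^p,\qquad\xi_3=(M-v)f^2\eta^p
\]
are positive multiples of functions allowed in \eqref{eq-test}. With
$a=u(x)-u(y)$ and $b=v(x)-v(y)$, the symmetric $\mu$-integrable functions
\[
T_1=D(x,y)(\xi_1(x)-\xi_1(y)),\quad
T_2=\Phi(a)(\xi_2(x)-\xi_2(y))-\Phi(b)(\xi_3(x)-\xi_3(y))
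\]
therefore have nonpositive integrals.

Fix $x,y$ with $\Delta:=a-b=w(x)-w(y)\ge0$, and write
\begin{gather*}
F=f(x),\quad F'=f(y),\quad S=|a|+|b|,\quad\rho=\eta(x),\quad
e=|\eta(x)-\eta(y)|,\\
X=D(x,y)(F-F')\rho^p,\qquad Y=S^pF^2\rho^p,\qquad Z=F'F^\gamma e^p,\\
W=|\eta(x)F^3-\eta(y)F'^3|^p.
\end{gather*}
We claim that there are positive constants $R,c,C$, depending only on $p$ and
$M$, such that
\begin{equation}\label{eq-pointwise}
c(W+X)\le RT_1+T_2+CZ.
\end{equation}
The lemma follows from this by symmetry and integration. All terms vanish if
$F=0$, so let $F>0$. Note that $0\le F-F'\le\Delta\le S$ and
$|\eta(x)^p-\eta(y)^p|\le C(\rho^{p-1}e+e^p)$.

\emph{Case 1: $w(y)\ge-1$.} Then $|u|+|v|\le2M$ at both points. We have
\[
T_1\ge X-CDF'(\rho^{p-1}e+e^p).
\]
To estimate the error we may assume that $F'>0$, so that $\Delta=F-F'$. By
\eqref{eq-Phi}, $D\le C\Delta^\gamma$, and thus $DF'e^p\le CZ$. Let $\eps>0$.
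If $Fe\le\eps\Delta\rho$, then $DF'\rho^{p-1}e\le\eps X$. Otherwise
$\Delta\rho<Fe/\eps$. For $p\le2$ this gives
\[
DF'\rho^{p-1}e\le C(\Delta\rho)^{p-1}F'e\le C_\eps Z,
\]
while for $p>2$ it gives, by Young's inequality,
\[
DF'\rho^{p-1}e\le\frac{C}{\eps}FF'(S\rho)^{p-2}e^2\le\eps Y+C_\eps Z.
\]
After renaming $\eps$, we conclude that for every $\eps>0$,
\begin{equation}\label{eq-T1}
T_1\ge X-\eps(X+Y)-C_\eps Z.
\end{equation}

Next, with $\zeta=f^2\eta^p$,
\begin{align*}
T_2&=(|a|^p+|b|^p)\zeta(x)
 +\bigl(\Phi(a)(M+u(y))-\Phi(b)(M-v(y))\bigr)(\zeta(x)-\zeta(y))\\
&\ge2^{1-p}Y-CS^{p-1}\bigl(F(F-F')\rho^p+F'^2(\rho^{p-1}e+e^p)\bigr).
\end{align*}
Young's inequality and \eqref{eq-Phi} yield, for every $\eps'>0$,
\begin{align*}
S^{p-1}F(F-F')\rho^p&\le\eps'Y+C_{\eps'}S^{p-2}(F-F')^2\rho^p
 \le\eps'Y+C_{\eps'}X,\\
S^{p-1}F'^2(\rho^{p-1}e+e^p)&\le\eps'Y+C_{\eps'}F'^2e^p\le\eps'Y+C_{\eps'}Z.
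\end{align*}
Thus $T_2\ge2c_0Y-C_0(X+Z)$ for some $c_0,C_0>0$. For any $R\ge2C_0+2$, we use
\eqref{eq-T1} with $\eps=\min\{\frac12,c_0/R\}$ and get
\[
RT_1+T_2\ge X+c_0Y-C_RZ.
\]
Since $W\le(3F^2S\rho+F'^3e)^p\le C(Y+Z)$, this proves \eqref{eq-pointwise}.

\emph{Case 2: $w(y)<-1$.} Now $F'=0$ and $\xi_i(y)=0$, $i=1,2,3$. Moreover
$\Delta\ge w_-(y)>1$, so \eqref{eq-M} gives $1<S\le3M\Delta$. Hence
$T_1=X\ge cS^{p-1}F\rho^p$ by \eqref{eq-Phi}. On the other hand,
$|T_2|+W\le CS^{p-1}F\rho^p$. So \eqref{eq-pointwise} holds for all
sufficiently large $R$.
\end{proof}

\begin{prop}\label{prop-cacc}
Let $u$ be a subsolution and $v$ a supersolution in $\Om$ with $|u|+|v|\le M$.
Let $0\le\eta\le1$ and $[\eta]<\infty$. Assume that $\eta f=0$ a.e.\ in
$\Omc$, and that quasievery point of $\bdy\Om$ has a neighbourhood in which
$\eta f=0$ a.e. Then $\eta f^3\in\Vspo(\Om)$ and
\[
[\eta f^3]^p\le C(p,M)\iint_{A\times A}|\eta(x)-\eta(y)|^p\,d\mu.
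\]
\end{prop}

\begin{proof}
Choose $0\le\psi_j\le1$, equal to $1$ in an open set containing the
exceptional points, such that $\psi_j\to0$ in $\Wsp(\Rn)$ and a.e. Let
$\eta_j=(1-\psi_j)\eta$. Then $\eta_jf$ vanishes a.e.\ outside a compact subset
of some $G\Subset\Om$. By Lemmas~\ref{lem-spaces} and~\ref{lem-cacc},
$\eta_jf^3\in\Vspo(\Om)$ and
\[
[\eta_jf^3]^p\le C\iint_{A\times A}|\eta(x)-\eta(y)|^p\,d\mu+C[\psi_j]^p.
\]
Since $\eta_jf^3\to\eta f^3$ a.e., reflexivity and Fatou's lemma complete the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
(a) For $t>0$, apply Proposition~\ref{prop-cacc} to $u$, $v+t$ and
$\eta\equiv1$. It gives $(u-v-t)_+=0$ a.e.

(b) Suppose that $m:=\esssup(u-v)>0$. Let $0<t<m/2$ and
$d(x)=\dist(x,\Omc)$. We apply Lemma~\ref{lem-cacc} to $u$, $v+m-t$ and
$\eta=(d-\delta)_+/\diam\Om$, where $\delta>0$, in a set $G\Subset\Om$
containing $\supp\eta$. Here $f\le t$ a.e.\ and $f=0$ a.e.\ in $\Omc$. The
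constants below are independent of $t$ and $\delta$.

For a.e.\ $x\in A$ and $y\in\Omc$ we have $w(x)-w(y)\ge m/2$, and so
$D(x,y)\ge c>0$. By \eqref{eq-dens},
$\int_{\Omc}k(x,y)\,dy\ge cd(x)^{-sp}$ for $x\in\Om$. In the right-hand side
of Lemma~\ref{lem-cacc} it suffices, by symmetry, to integrate over
$d(y)\le d(x)$. Hence
\[
\int_\Om f\,(d-\delta)_+^p\,d^{-sp}\,dx
\le Ct^\gamma\iint f(x)\min\{d(x),|x-y|\}^p\,d\mu
\le Ct^\gamma\int_\Om fd^{p-sp}\,dx<\infty.
\]
Let $\delta\to0$ and take $t$ with $Ct^\gamma<1$. Then $f=0$ a.e., which
contradicts the definition of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-res}\/\textup{(a)} and\/ \textup{(d)}]
Both $\uP g$ and $\lP g$ are bounded, $\LL$-harmonic in $\Om$ and equal to $g$
in $\Omc$. In case~(a) they have the same boundary limits q.e., by
Theorem~\ref{thm-BBK}(c). So in both cases they coincide by
Theorem~\ref{thm-comp}.
\end{proof}

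\begin{cor}\label{cor-dens}
Assume \eqref{eq-dens} and let $g$ be bounded and measurable. Then $Pg$ is the
only bounded $\LL$-harmonic function in $\Om$ that equals $g$ in $\Omc$. If
$g_j$ are measurable and uniformly bounded, and $g_j\to g$ a.e., then
$Pg_j\to Pg$ pointwise in $\Om$.
\end{cor}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm-comp}(b). By
Theorem~\ref{thm-known}, every subsequence of $Pg_j$ has a further subsequence
converging locally uniformly in $\Om$ to a bounded $\LL$-harmonic function
with exterior data $g$. This function is $Pg$.
\end{proof}

\section{Invariance (Theorem~\ref{thm-inv})}\label{sec-inv}

We need to raise a superharmonic function on a set of small capacity without
changing it much elsewhere. We begin with a standard observation.

\begin{lem}\label{lem-limit}
Let $G_j$ increase to $\Om$, and let $u_j\ge0$ be $\LL$-superharmonic in $G_j$.
If $u_j\to u$ a.e.\ in $\Rn$, where $u\ge0$ is finite a.e., then $\hat u=u$
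a.e.\ and $\hat u$ is $\LL$-superharmonic in $\Om$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-known}, $\min\{u,L\}$ is a supersolution in $\Om$ for each
$L>0$. So $\min\{\hat u,L\}$ is $\LL$-superharmonic and agrees with it a.e.
This suffices, since the comparison functions in the definition of
superharmonicity are bounded from above.
\end{proof}

\begin{lem}\label{lem-raise}
Let $v:\Rn\to[0,\infty]$ be $\LL$-superharmonic in $\Om$, and let $\eps>0$. If
$0\le\psi\le1$ and $\|\psi\|_{\Wsp(\Rn)}$ is sufficiently small, then there is
an $\LL$-superharmonic function $v'$ in $\Om$ such that
\[
v'=v+\psi\text{ in }\Omc,\quad v'\ge v+\psi\text{ a.e.\ in }\Om
\quad\text{and}\quad|\{x\in\Om:v'(x)>v(x)+\eps\}|<\eps.
\]
\end{lem}

\begin{proof}
Let $G_j\Subset\Om$ increase to $\Om$, and put $v_j=\min\{v,j\}$. Let $u_j$ be
given by Theorem~\ref{thm-obst} for $v_j+\psi$ in $G_j$. By the last part of
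that theorem,
\[
v_j+\psi\le u_j\le v_j+1\quad\text{and}\quad u_j\le u_{j+1}\qquad
\text{a.e.\ in }\Rn.
\]
Let $v'=\hat u$, where $u=\liminf_ju_j$. By Lemma~\ref{lem-limit}, only the
measure estimate remains to be proved.

For $0<t<1$, we apply Lemma~\ref{lem-cacc} in $G_j$ to $u_j$, the supersolution
$\tilde v_j=(1+t)v_j+t$ and $\eta=(1-\psi/t)_+$. Where $\eta>0$ we have
$\tilde v_j\ge v_j+\psi$, and so
\[
\eta(u_j-\tilde v_j)_+\le u_j-(v_j+\psi)\in\Vspo(G_j).
\]
Thus \eqref{eq-test} follows from Lemma~\ref{lem-spaces} and
Theorem~\ref{thm-obst}. Moreover, $w=u_j-\tilde v_j\le1-tv_j$, whence
\[
|u_j|+|\tilde v_j|\le3v_j+2\le\frac5t(1+w_-).
\]
So \eqref{eq-M} holds with a constant independent of $j$. The Poincar\'e
inequality and Fatou's lemma now give
\[
\int_\Om\Bigl(1-\frac\psi t\Bigr)_+^p(v'-(1+t)v-t)_+^{3p}\,dx\le C_t[\psi]^p,
\]
with $C_t$ independent of $\psi$. Fix $t$ so that
$|\{x\in\Om:tv+2t>\eps\}|<\eps/2$. If $\|\psi\|_{\Wsp(\Rn)}$ is small, then
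the subsets $\{\psi>t/2\}$ and $\{\psi\le t/2,\ v'>(1+t)v+2t\}$ of $\Om$ have
total measure less than $\eps/2$. Outside these three sets, $v'\le v+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inv}]
It suffices to show that $\uP g_2\le\uP g_1$ in $\Om$ if, outside a set
$N\subset\Omc$ of capacity zero, $g_1$ and $g_2$ are equal and bounded from
below. Let $v\in\UU_{g_1}$. After increasing $v$ on $N$ and adding a constant
to $v$, $g_1$ and $g_2$, we may assume that $v\ge0$ in $\Rn$.

Let $\eps>0$ and $v_0=v$. For $i\ge1$, let $v_i$ be obtained from $v_{i-1}$ by
Lemma~\ref{lem-raise}, with $2^{-i}\eps$ in place of $\eps$. We use a function
$\psi_i$ that equals $1$ in an open set $U_i\supset N$ and satisfies
$\|\psi_i\|_{\Wsp(\Rn)}<2^{-i}$. The increasing limit $u=\lim_iv_i$ is finite
a.e. In $\Om$ this follows from the Borel--Cantelli lemma, and in $\Omc$ from
$\sum_i\psi_i\in L^p$. Moreover, $u\le v+\eps$ in $\Om$ outside a set of
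measure at most $\eps$.

By Lemma~\ref{lem-limit}, $\hat u$ is $\LL$-superharmonic. It satisfies
$\hat u\ge v$ everywhere, $\hat u=\infty$ on $N$ and $\hat u\ge i$ in
$\Om\cap U_1\cap\dots\cap U_i$. Hence $\hat u\in\UU_{g_2}$. Letting $\eps\to0$
shows that $\uP g_2\le v$ a.e.\ in $\Om$, and thus everywhere in $\Om$, by
Theorems~\ref{thm-known}(c) and~\ref{thm-BBK}(a). Now take the infimum over
$v$.
\end{proof}

The last assertion of Theorem~\ref{thm-res} follows from the resolutivity of
$g$ together with Theorems~\ref{thm-inv} and~\ref{thm-BBK}(a). Since bounded
semicontinuous functions are monotone limits of continuous ones, the next
result proves Theorem~\ref{thm-res}(b).

\begin{cor}\label{cor-monotone}
If $g_j\in\CC$ is a uniformly bounded monotone sequence with limit $g$, then
$g$ is resolutive and $Pg_j\to Pg$.
\end{cor}

\begin{proof}
We may assume that $g_j$ decreases. Then $u=\lim_jPg_j$ is $\LL$-harmonic in
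$\Om$, equals $g$ in $\Omc$ and satisfies
$\limsup_{\Om\ni y\to x}u(y)\le g(x)$ for $x\in\bdy\Om\setm I_\Om$. Let $g'=g$
outside $I_\Om$ and $g'=\infty$ on $I_\Om$. Then $-u\in\UU_{-g'}$, and
Theorem~\ref{thm-inv} gives $u\le\lP g'=\lP g\le\uP g\le u$ in $\Om$.
\end{proof}

\section{Borel sets}\label{sec-borel}

In this section we prove Theorem~\ref{thm-res}(c). The first lemma says that
$Pg(x_0)$ can be recovered, up to a small error, from solutions whose data
agree with $g$ only locally. It is essential that $G$ does not depend on the
data.

\begin{lem}\label{lem-local}
Let $B_1,\dots,B_N$ be open balls, and let $0\le\theta_i\in C_c(B_i)$ satisfy
$\sum_i\theta_i=1$ on $\overline\Om$. For every $x_0\in\Om$ and $0<\eps<1$
there is a cubical set $G\Subset\Om$, containing $x_0$, with the following
property. Suppose that $g,g_1,\dots,g_N\in\CC$ take values in $[-2,2]$ and
that $g_i=g$ in $2B_i\setm\Om$. Put
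\begin{equation}\label{eq-ut}
\ut=\sum_i\theta_iPg_i\ \text{ in }\Om\qquad\text{and}\qquad
\ut=g\ \text{ in }\Omc.
\end{equation}
Then $|P_G\ut(x_0)-Pg(x_0)|\le\eps$.
\end{lem}

\begin{proof}
Let $t=\eps/5$. Consider first any such data and any cubical $G\Subset\Om$.
Put $u=Pg$ and $U=P_G\ut$. We shall find
\begin{equation}\label{eq-zeta}
0\le\zeta\in\Vspo(\Om)\quad\text{with}\quad[\zeta]\le C\quad\text{and}\quad
\zeta\ge1\text{ on }\{U-u>3t\},
\end{equation}
where $C$ is independent of the data and of $G$.

Fix Lipschitz functions $0\le\eta_i\le1$ with $\eta_i=1$ in $B_i$ and
$\supp\eta_i\Subset2B_i$. The difference $Pg_i-u$ vanishes in $2B_i\setm\Om$
and tends to zero at quasievery point of $2B_i\cap\bdy\Om$. Apply
Proposition~\ref{prop-cacc} with $\eta_i$ to the pairs $(Pg_i,u+t/2)$ and
$(u,Pg_i+t/2)$. It shows that
\[
\psi:=(2/t)^3\sum_i\eta_i(|Pg_i-u|-t/2)_+^3\in\Vspo(\Om)\quad\text{and}\quad
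[\psi]\le C.
\]
Note that $\psi\ge1$ wherever $|\ut-u|>t$.

By Theorem~\ref{thm-BBK}(c), $U$ is continuous in $\Om$. Also $U=\ut$ in
$G^c$. Hence $(1-\psi)_+(U-u-2t)_+$ vanishes in $G^c$ and near each
$x\in\bdy G$. Indeed, the first factor vanishes near $x$ if
$|\ut(x)-u(x)|>t$, and the second does otherwise.
Proposition~\ref{prop-cacc}, used in $G$ with $\eta=(1-\psi)_+$, shows that
\[
\zeta=\psi+t^{-3}(1-\psi)_+(U-u-2t)_+^3
\]
satisfies \eqref{eq-zeta}.

Suppose that the lemma is false. Then there are cubical sets $G_j\Subset\Om$
increasing to $\Om$, and corresponding data, such that $U_j(x_0)-u_j(x_0)>5t$
after a change of signs if necessary. By equicontinuity, $U_j-u_j>4t$ in a
fixed ball $B\subset G_1$. A subsequence of the functions $\zeta_j$ from
\eqref{eq-zeta} converges a.e.\ to some $\zeta_\infty\in\Vspo(\Om)$. Let
$A_j=\{U_j-u_j>3t\}$ and $\eta_\infty=\min\{\zeta_\infty,1\}$. Along this
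subsequence, $\eta_\infty=1$ a.e.\ in $\limsup_jA_j\supset B$.

Let $0\le\eta\le1$ be Lipschitz with compact support in $\Om$. For large $j$,
Proposition~\ref{prop-cacc} applies to $U_j$ and $u_j+3t$ in $G_j$. Together
with the Poincar\'e inequality and the reverse Fatou lemma it gives
\[
t^{3p}\int_B\eta^p\,dx
\le C\limsup_{j\to\infty}\iint_{A_j\times A_j}|\eta(x)-\eta(y)|^p\,d\mu
\le C[\eta-\eta_\infty]^p,
\]
with $C$ independent of $\eta$. By Lemma~\ref{lem-spaces}(c) we may let
$\eta\to\eta_\infty$. This yields the contradiction $t^{3p}|B|\le0$.
\end{proof}

Let now $g$ be as in Theorem~\ref{thm-res}(c). Replace $g_0$ and $g_1$ by their
minimum and maximum, and $E$ by the set where $g$ exceeds the minimum. After
scaling, we may thus assume that
\[
g=g_0+\omega\chi_E,\qquad g_0,\omega\in\CC,\quad|g_0|\le1,\quad0\le\omega\le1.
\]
In the rest of this section, $\phi$ denotes a continuous function from $\Rn$
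to $[0,1]$.

A \emph{state} is a triple $\sigma=(x_\sigma,\omega_\sigma,K_\sigma)$, where
$x_\sigma\in\Om$, the set $K_\sigma\subset\Omc$ is closed,
$\omega_\sigma\in\CC$ and $0\le\omega_\sigma\le\chi_{K_\sigma}$. We put
\[
J_\sigma(\phi)=J^-_\sigma(\phi)=J^+_\sigma(\phi)
=P(g_0+\omega_\sigma\phi)(x_\sigma).
\]
A \emph{leaf} $\sigma$ is given by a nonempty compact set $K_\sigma$ contained
either in $E$ or in $\Omc\setm E$. For a leaf we put
$J^-_\sigma(\phi)=\min_{K_\sigma}\phi$ and
$J^+_\sigma(\phi)=\max_{K_\sigma}\phi$. In both cases $J_\sigma^\pm(\phi)$ is
nondecreasing in $\phi$ and depends only on $\phi|_{K_\sigma}$.

\begin{lem}\label{lem-split}
Let $\sigma$ be a state and $0<\eps<1$. There are finitely many states and
leaves $\tau$, called the children of $\sigma$, and a nondecreasing real
function $\Psi$ of the vector $h=(h_\tau)_\tau$, with the following
properties\/\textup:
\begin{enumerate}
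\item $K_\tau\subset K_\sigma$. If $\tau$ is a state, then $K_\tau$ lies in a
closed ball of radius $3\eps$ centred in $\overline\Om$.
\item $\Psi((h_\tau+c)_\tau)\le\Psi(h)+c$ for all $c\ge0$.
\item For all $\phi$,
\[
\Psi((J^-_\tau(\phi))_\tau)-3\eps\le J_\sigma(\phi)
\le\Psi((J^+_\tau(\phi))_\tau)+3\eps.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cover $\overline\Om$ by finitely many balls $B_i$ of radius $\eps$ centred in
$\overline\Om$. Choose $\theta_i$ and $G$ as in Lemma~\ref{lem-local}, with
$x_0=x_\sigma$, and let $G\Subset G'\Subset\Om$.

We claim that there is $\delta>0$ with the following property. Let
$w,w':\Rn\to[-3,3]$ be measurable, and continuous in $\Om$. If $w\le w'$
outside a set $N\subset(G')^c$ with $\nu(N)<\delta$, then
\begin{equation}\label{eq-tail}
P_Gw\le P_Gw'+\eps\quad\text{in }G.
\end{equation}
Indeed, $\xi=(P_Gw-P_Gw'-\eps)_+\chi_G$ has compact support in $G$. So
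$\iint D(x,y)(\xi(x)-\xi(y))\,d\mu=0$, where $D$ is formed from $P_Gw$ and
$P_Gw'$ as in Section~\ref{sec-cacc}. The integrand is nonnegative when
$x,y\notin N$. If $\xi(x)>0$ and $y\in G'\setm G$, then
$D(x,y)k(x,y)\ge c>0$. If $x\in G$ and $y\in N$, then
$|D(x,y)|k(x,y)\le C(1+|y|)^{-n-sp}$. Hence
\[
(c|G'\setm G|-C\delta)\int\xi\,dx\le0,
\]
with $c$ and $C$ independent of $w$ and $w'$. This proves the claim.

Choose compact sets $S$, $L_0$ and $L_1$ with $G'\subset S\subset\Om$,
$L_0\subset K_\sigma\setm E$ and $L_1\subset K_\sigma\cap E$, such that
\[
N:=(\Om\setm S)\cup(K_\sigma\setm(L_0\cup L_1))
\]
has $\nu(N)<\delta$. By equicontinuity there are finitely many points
$x_l\in\Om$ and functions $0\le\vartheta_l\in C_c(\Om)$, whose sum is at most
$1$ and equals $1$ on $S$, such that $|Pg'-Pg'(x_l)|\le\eps$ on
$\supp\vartheta_l$ for all $g'\in\CC$ with $|g'|\le2$. Let
$\kappa_i\in C_c(3B_i)$ satisfy $0\le\kappa_i\le1$ and $\kappa_i=1$ in $2B_i$.

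The children of $\sigma$ are the states
$(x_l,\kappa_i\omega_\sigma,K_\sigma\cap\overline{3B_i})$, indexed by $(i,l)$,
and the leaves $L_0$ and $L_1$ (omitted if empty). Define
$\Psi(h)=P_Gw_h(x_\sigma)$, where
\[
w_h=\sum_{i,l}h_{(i,l)}\theta_i\vartheta_l\ \text{ in }\Om,\qquad
w_h=g_0+\omega_\sigma(h_{L_0}\chi_{L_0}+h_{L_1}\chi_{L_1})\ \text{ in }\Omc.
\]
Then $\Psi$ is nondecreasing, and (a) and (b) hold. Let $\ut$ be given by
\eqref{eq-ut} for the data $g_0+\omega_\sigma\phi$ and
$g_0+\kappa_i\omega_\sigma\phi$. Outside $N$ we have $w_h\le\ut+\eps$ if
$h=(J^-_\tau(\phi))_\tau$, and $\ut\le w_h+\eps$ if $h=(J^+_\tau(\phi))_\tau$.
So (c) follows from \eqref{eq-tail} and Lemma~\ref{lem-local}.
\end{proof}

We use Martin's theorem~\cite{M75} in the following form, see
Kechris~\cite[Theorem~20.5]{Kechris}. Two players alternately choose elements
of an arbitrary set, subject to rules depending on the earlier moves. Give
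this set the discrete topology and the set of plays the product topology. If
the set of plays won by the first player is Borel, then one of the players has
a winning strategy. Plays that end after finitely many moves can be continued
by dummy moves.

\begin{proof}[Proof of Theorem~\ref{thm-res}\/\textup{(c)}]
Fix $x_0\in\Om$, $\lambda\in\R$ and $0<\eps<1$. Let $\eps_j=2^{-j-1}\eps$ and
$r_j=\sum_{i\ge j}\eps_i$, so that $r_0=\eps$. Starting from the root
$(x_0,\omega,\Omc)$, of depth $0$, we build a finitely branching tree by
applying Lemma~\ref{lem-split} with $\eps_j/3$ to each state $\sigma$ of depth
$j$. Denote the resulting function by $\Psi_\sigma$, and put
$\alpha_\tau=J_\tau^\pm(0)$ and $\beta_\tau=J_\tau^\pm(1)$.

\emph{The game.} A position is a node $\sigma$ together with a number
$\lambda_\sigma$. The game starts at the root with the number $\lambda$. At a
state $\sigma$, Player~I chooses a vector $h$, indexed by the children of
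$\sigma$, such that
\[
\alpha_\tau\le h_\tau\le\beta_\tau\ \text{for all }\tau\qquad\text{and}\qquad
\Psi_\sigma(h)\ge\lambda_\sigma.
\]
Player~II then chooses a child $\tau$ with $h_\tau>\alpha_\tau$, and the game
moves to $\tau$ with $\lambda_\tau=h_\tau$. A player who cannot move loses. At
a leaf $\tau$ the game ends, and Player~I wins if and only if
$K_\tau\subset E$.

In an infinite play the sets $K_\tau$ are nonempty, since
$\alpha_\tau<\beta_\tau$. By Lemma~\ref{lem-split}(a) they shrink to a point
$z\in\bdy\Om$. Player~I wins if and only if $z\in E$. As $z$ depends
continuously on the play and $E\cap\bdy\Om$ is Borel, one of the players has a
winning strategy.

In either case we shall select a subtree $T$ containing the root. To each
$\sigma\in T$ we attach a partial play that follows the winning strategy, ends
in a position $(\sigma,\lambda_\sigma)$ and extends the play attached to the
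parent of $\sigma$. For $m\ge1$, let $T_m$ consist of the nodes of $T$ of depth
$m$ and the leaves in $T$ of smaller depth. The compact sets
$F_m=\bigcup_{\sigma\in T_m}K_\sigma$ decrease to a compact set $K$, and every
neighbourhood of $K$ contains some $F_m$. By K\"onig's lemma, each point of $K$
either lies in a leaf of $T$ or is the limit point of an infinite branch of
$T$. Hence $K\subset E$ if Player~I wins, and $K\cap E=\varnothing$ if
Player~II wins.

\emph{Case 1: Player~I has a winning strategy.} At a state $\sigma\in T$, let
$h$ be the move prescribed by the strategy, and include in $T$ all children
with $h_\tau>\alpha_\tau$. Let $\phi=1$ near $K$, and hence on some $F_m$. We
claim that
\[
J^-_\sigma(\phi)\ge\lambda_\sigma-r_j\quad
\text{for all $\sigma\in T$ of depth $j\le m$}.
\]
For $\sigma\in T_m$ this holds because
$J^-_\sigma(\phi)=\beta_\sigma\ge\lambda_\sigma$. For the other nodes we use
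backward induction. Every child satisfies $J^-_\tau(\phi)\ge h_\tau-r_{j+1}$,
since $h_\tau=\alpha_\tau$ when $\tau\notin T$. So Lemma~\ref{lem-split} gives
$J_\sigma(\phi)\ge\Psi_\sigma(h)-r_j\ge\lambda_\sigma-r_j$.

At the root we get $P(g_0+\omega\phi)(x_0)\ge\lambda-\eps$. Letting $\phi$
decrease to $\chi_K$ and using Corollary~\ref{cor-monotone}, we obtain
\[
\lP g(x_0)\ge P(g_0+\omega\chi_K)(x_0)\ge\lambda-\eps.
\]

\emph{Case 2: Player~II has a winning strategy.} Let $\sigma\in T$ be a state
of depth $j$. For each child $\tau$, let $H_\tau$ be the set of values
$h_\tau$, where $h$ runs over the legal moves to which the strategy replies
with $\tau$. If $H_\tau=\varnothing$, put $b_\tau=\beta_\tau$. Otherwise put
$b_\tau=\inf H_\tau$ and include $\tau$ in $T$, using such a move with
$\lambda_\tau=h_\tau<b_\tau+\eps_j$.

The vector $h'$ with $h'_\tau=\max\{\alpha_\tau,b_\tau-\eps_j\}$ is not a legal
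move. Indeed, the reply $\tau$ would satisfy
$b_\tau-\eps_j=h'_\tau\in H_\tau$. Thus $\Psi_\sigma(h')<\lambda_\sigma$.

Let $\phi=0$ near $K$, and hence on some $F_m$. We claim that
\[
J^+_\sigma(\phi)\le\lambda_\sigma+3r_j\quad
\text{for all $\sigma\in T$ of depth $j\le m$}.
\]
For $\sigma\in T_m$ we have $J^+_\sigma(\phi)=\alpha_\sigma<\lambda_\sigma$. In
the induction step every child satisfies
$J^+_\tau(\phi)\le h'_\tau+2\eps_j+3r_{j+1}$, since $b_\tau=\beta_\tau$ when
$\tau\notin T$. Hence
$J_\sigma(\phi)\le\Psi_\sigma(h')+3r_j\le\lambda_\sigma+3r_j$. Letting $\phi$
increase to $1-\chi_K$, we obtain
\[
\uP g(x_0)\le P(g_0+\omega(1-\chi_K))(x_0)\le\lambda+3\eps.
\]

One of the two cases occurs for every $\lambda$. Therefore
$\uP g(x_0)-\lP g(x_0)\le4\eps$, and we let $\eps\to0$.
\end{proof}

\section{Brelot's theorem holds only for $p=2$}\label{sec-ex}

\begin{proof}[Proof of Theorem~\ref{thm-brelot}\/\textup{(a)}]
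Let $p=2$, let $g_1$ and $g_2$ be bounded and measurable, and let
$v_i\in\UU_{g_i}$, which we may take bounded. Then $v=v_1+v_2$ is a
supersolution and $\hat v\in\UU_{g_1+g_2}$. So $\uP(g_1+g_2)\le v$ a.e. In each
ball $B\Subset\Om$, linearity and Theorem~\ref{thm-comp}(b) give the pointwise
inequalities $\uP(g_1+g_2)\le P_Bv_1+P_Bv_2\le v_1+v_2$. Hence
$\uP(g_1+g_2)\le\uP g_1+\uP g_2$.

It follows that the bounded measurable resolutive functions form a vector
space. This space is closed under uniform convergence and, by
Theorem~\ref{thm-res}(c), contains the characteristic functions of all Borel
sets.
\end{proof}

For the counterexample we construct a set on which the Dirichlet problem
imitates nonlinear averaging on a ternary tree. For $a\in\R^3$, let $m(a)$ be
the unique zero of
\[
b_a(r)=\tfrac13\bigl(\Phi(r-a_1)+\Phi(r-a_2)+\Phi(r-a_3)\bigr).
\]
The mean $m$ is symmetric, continuous and nondecreasing. It commutes with all
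maps $r\mapsto\alpha r+\beta$, where $\alpha,\beta\in\R$.

\begin{lem}\label{lem-cloud}
Let $Q$ be a closed cube, $Q^*\supset Q$ an open cube and $\eps>0$. There is a
finite union $K\subset Q$ of disjoint closed cubes, coloured by $1$, $2$ and
$3$, such that $|K|<\eps$ and
\[
\int_Q|u-m(a)|\,dx\le\eps
\]
whenever $a\in[-1,1]^3$ and $u:\Rn\to[-1,1]$ is $\LL$-harmonic in $Q^*\setm K$
and equals $a_i$ on the cubes of colour $i$, $i=1,2,3$.
\end{lem}

\begin{proof}
Fix $0<t<1$ with $8t|Q|<\eps$. There is $L=L(p,t)\ge1$ such that, for all
$a\in[-1,1]^3$ and $|r|\le1$,
\begin{equation}\label{eq-ca}
c_a(r)\Phi(r-m(a)-t)\le b_a(r),\quad\text{where }
c_a(r)=\begin{cases}1/L,&r\ge m(a),\\ L,&r<m(a).\end{cases}
\end{equation}
Indeed, for $r\ge m(a)+t$ the right-hand side has a positive lower bound
depending only on $p$ and $t$. For $r<m(a)$ the left-hand side is at most
$-Lt^{p-1}$. In between, the signs give the inequality.

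Divide $Q$ into equal cubes $q$ of side length $\ell$, to be fixed below
independently of $a$ and $u$. Let $F$ be the union of the concentric closed
cubes of volume $t\ell^n$, and let $G=Q^*\setm F$. For $j\ge3$, divide each
cube of $F$ into $j^n$ equal cubes, shrink these about their centres by the
factor $1-1/j$, and colour them cyclically in the first coordinate direction.
Call their union $K^j$. As $j\to\infty$, the characteristic function of each
colour tends to $\frac13\chi_F$ weakly$^*$ in $L^\infty$.

Suppose that no $K^j$ has the required property. After changes of sign, we
find $a^j$ and $u_j$, as in the statement with $K=K^j$, such that
\begin{equation}\label{eq-contr}
\int_Q(u_j-m(a^j))_+\,dx>\frac\eps2.
\end{equation}
Along a subsequence, $a^j\to a$ and $u_j\to u\in\Wloc(G)$ locally uniformly in
$G$. Extend $u$ by $m(a)+t$ on $F$ and by $2$ outside $Q^*$. Define
$k'(x,y)=k'(y,x)=c_a(u(x))k(x,y)$ for $x\in G$ and $y\in F$, and $k'=k$
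otherwise. This kernel satisfies \eqref{eq-k} with the constant $L\Lambda$.

We claim that $u$ is a subsolution in $G$ for the kernel $k'$. Let
$0\le\xi\in C_c^\infty(G)$ and split the integral in $\E(u_j,\xi)=0$ into three
parts.

The part over $G\times G$ converges to the corresponding integral for $u$. To
see this, take $\supp\xi\subset G'\Subset G$. On $G'\times G'$ the functions
$\Phi(u_j(x)-u_j(y))$ are bounded in $L^{p/(p-1)}(\mu)$ and converge pointwise,
and hence weakly. On the rest of $G\times G$ we use dominated convergence.

For the part over $G\times F$ (and its mirror image), weak$^*$ convergence and
\eqref{eq-ca} give
\begin{align*}
\lim_{j\to\infty}\iint_{G\times F}\Phi(u_j(x)-u_j(y))\xi(x)\,d\mu
&=\iint_{G\times F}b_a(u(x))\xi(x)\,d\mu\\
&\ge\int_G\int_F\Phi(u(x)-u(y))\xi(x)k'(x,y)\,dy\,dx.
\end{align*}
Finally, for $y\notin Q^*$ we have
$\Phi(u_j(x)-u_j(y))\ge\Phi(u_j(x)-2)\to\Phi(u(x)-u(y))$. This proves the
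claim.

Fix a Lipschitz function $0\le\phi\le3$ with $\phi=0$ on $Q$ and $\phi=3$
outside $Q^*$. Let $z$ minimize the $k'$-energy in $\phi+\Vspo(G)$. Then $z$ is
a solution in $G$ for $k'$, with $0\le z\le3$ and $[z]^p\le L^2[\phi]^p$. As
$G$ satisfies \eqref{eq-dens}, Theorem~\ref{thm-comp}(b) for $k'$ yields
$u\le m(a)+t+z$ a.e.\ in $G$. Since $z=0$ on $F$,
\[
\int_Qz^p\,dx=\sum_q\frac1{t\ell^n}\int_q\int_{q\cap F}|z(x)-z(y)|^p\,dy\,dx
\le\frac{C\ell^{sp}}{t}L^2[\phi]^p,
\]
where $C=C(n,s,p,\Lambda)$. We fix $\ell$ so small that this forces
$\int_Qz\,dx\le t|Q|$. The upper limit of the integrals in \eqref{eq-contr} is
then at most $2|F|+2t|Q|=4t|Q|<\eps/2$, a contradiction.
\end{proof}

For a real function $a$ on the words of length $i+1$ in the letters $1,2,3$,
define $\MM a$ on the words of length $i$ by
\[
\MM a(w)=m(a(w1),a(w2),a(w3)).
\]
Iterating down to the empty word gives a number $\EE a$. It is not changed by
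adding dummy letters at the end, so $\EE$ is defined for all functions on
$\{1,2,3\}^{\mathbf N}$ that depend on finitely many letters. Like $m$, it is
nondecreasing and commutes with affine maps.

\begin{prop}\label{prop-cantor}
Let $\eps>0$ and $B=B(0,1)$. There are a compact set $K\subset B$ with $|K|=0$,
a continuous map $\pi:K\to\{1,2,3\}^{\mathbf N}$, a point
$x_0\in\Om:=B\setm K$ and $\rho\in[\frac12,1]$ with the following property.
Let $|a|\le1$ depend on finitely many letters. Let $v$ be $\LL$-superharmonic
in $\Om$, bounded from below in $\Rn$ and nonnegative in $B^c$. If
\[
v_*(z):=\liminf_{\Om\ni y\to z}v(y)\ge a(\pi(z))-\eps\quad\text{for all }z\in K,
\]
then $v(x_0)\ge\rho\,\EE a-3\eps$.
\end{prop}

\begin{proof}
We construct sets $B\supset K_0\supset K_1\supset\cdots$, where $K_i$ is a
finite union of disjoint closed cubes, each labelled by a word of length $i$.
The sets $\Om_i=B\setm K_i$ satisfy \eqref{eq-dens}. For a function $a$ on the
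words of length $i$, let $P_ia$ be the Perron solution in $\Om_i$ whose data
are $a(w)$ on the cubes labelled $w$, and $0$ in $B^c$.

Let $K_0$ be a single cube. By Theorem~\ref{thm-BBK}(c) there is
$x_0\in\Om_0$ with $\rho:=P_01(x_0)\ge\frac12$. Given $K_i$, surround its cubes
by disjoint open cubes in $B$. Apply Lemma~\ref{lem-cloud} with a parameter
$\delta$ to each cube of $K_i$, and label each new cube by appending its colour
to the old label. This defines $K_{i+1}$. If $\delta$ is small, then
$|K_{i+1}|\le2^{-i}$ and
\begin{equation}\label{eq-step}
|P_{i+1}a(x_0)-P_i\MM a(x_0)|\le2^{-i-1}\eps\quad\text{whenever }|a|\le1.
\end{equation}
Otherwise \eqref{eq-step} would fail for a sequence $\delta\to0$ and functions
$a^\delta\to a$. Now $P_{i+1}a^\delta$ is bounded and $\LL$-harmonic in
$\Om_i$. By Lemma~\ref{lem-cloud}, its values in $\Om_i^c$ converge a.e.,
along a subsequence, to the data given by $\MM a$. So by
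Corollary~\ref{cor-dens} both terms in \eqref{eq-step} tend to
$P_i\MM a(x_0)$, a contradiction.

Summing \eqref{eq-step} gives $|P_ia(x_0)-\rho\,\EE a|\le\eps$ for all $i$ and
$|a|\le1$. Let $K=\bigcap_iK_i$, and let $\pi(z)$ be determined by the labels
of the cubes containing $z$. Since $|K|=0$, we have $K\subset\bdy\Om$.

Let $a$ and $v$ be as in the statement. For large $i$ we may regard $a$ as a
locally constant function on $K_i$. By compactness, $v>a-2\eps$ in $K_i\setm K$
for all sufficiently large $i$. Theorem~\ref{thm-comp}(b), applied in $\Om_i$
to $P_ia$ and $\min\{v,1\}+2\eps$, then shows that
$v(x_0)\ge P_ia(x_0)-2\eps\ge\rho\,\EE a-3\eps$.
\end{proof}

The assumption $p\ne2$ enters only through the number
\[
\theta:=m(1,0,0)=\frac1{1+2^{1/(p-1)}}\in\bigl(0,\tfrac12\bigr),
\]
which equals $\frac13$ only when $p=2$. We write $\med$ for the median of three
numbers.

\begin{lem}\label{lem-median}
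Let $p\ne2$ and $\delta>0$. For some $N\ge1$, each word $w$ of length $N$ can
be given a type $\tau(w)\in\{1,2,3\}$ so that
\[
|\EE(c_{\tau(\cdot)})-\med(c_1,c_2,c_3)|\le\delta\quad
\text{for all }c\in[-1,1]^3.
\]
\end{lem}

\begin{proof}
The function
\[
r(\lambda)=e^{-\lambda/3}m(e^\lambda,1,1)=e^{-\lambda/3}(1+\theta(e^\lambda-1))
\]
has $r(0)=1$ and $r'(0)=\theta-\frac13\ne0$. Fix $\lambda\in\R$ with
$r(\lambda)<1$, and $N$ with $2r(\lambda)^N\le\delta$. Let $n_i(w)$ count the
letter $i$ in $w$. Since $\sum_i(n_i(w)-N/3)=0$, we can choose $i=\tau(w)$ so
that $\lambda(n_i(w)-N/3)\ge0$. Then, for each $i$,
\[
\EE\chi_{\{\tau=i\}}\le\EE e^{\lambda(n_i-N/3)}=r(\lambda)^N.
\]
If $c_i$ is a largest coordinate of $c$, then
$c_\tau\le\med(c)+2\chi_{\{\tau=i\}}$. This gives the upper bound, and the
lower bound follows by considering $-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-brelot}\/\textup{(b)}]
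Fix $0<\eps<\theta/16$, and take $K$, $\pi$, $x_0$ and $\rho$ from
Proposition~\ref{prop-cantor}. Cut each infinite word into consecutive blocks,
where the length and the types of the $l$th block, $l\ge1$, are given by
Lemma~\ref{lem-median} with $\delta=2^{-l}\eps$.

Define a function $\gamma$ on infinite words as follows. If all blocks have
type~$1$, let $\gamma=0$. Otherwise consider the first block of another type.
If it has type~$2$, let $\gamma=1$. If it has type~$3$, let $\gamma=1$ when
the letter following this block is $1$, and $\gamma=-1$ when it is not. Put
$g=\gamma\circ\pi$ on $K$ and $g=0$ in $B^c$. The sets $U_\pm=\{g=\pm1\}$ are
relatively open in $K$.

Let $Z_j$ be the set of words whose first $j$ blocks have type~$1$. The
functions
\[
a_j=\gamma\chi_{Z_j^c}\qquad\text{and}\qquad
a_j'=\gamma\chi_{Z_j^c}+\gamma_+\chi_{Z_j\setm Z_{j+1}}
\]
depend on finitely many letters. We claim that
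\begin{equation}\label{eq-gap}
\EE a_j\le\eps\quad\text{and}\quad\EE a'_j\ge\theta-\eps\qquad
\text{for all }j.
\end{equation}
For either function, let $y_l$ be the value obtained by iterating $\MM$ down
to a word consisting of $l$ blocks of type~$1$. It does not depend on the
choice of this word. As $m(1,-1,-1)=2\theta-1$ and
$\med(y_l,1,2\theta-1)=\max\{y_l,2\theta-1\}$, Lemma~\ref{lem-median} gives
\[
|y_{l-1}-\max\{y_l,2\theta-1\}|\le2^{-l}\eps,\qquad1\le l\le j.
\]
For $a_j$ we have $y_j=0>2\theta-1$, and so $y_0\le\eps$. For $a'_j$ we have
\[
y_j\ge\med(0,1,m(1,0,0))-2^{-j-1}\eps=\theta-2^{-j-1}\eps,
\]
and so $y_0\ge\theta-\eps$. This proves \eqref{eq-gap}.

Let $v\in\UU_g$. Then $v_*$ is lower semicontinuous on $K$ and $v_*\ge g$. In
particular, $v_*\ge0$ on the intersection of the decreasing compact sets
$\pi^{-1}(Z_j)$. Hence $v_*>-\eps$ on $\pi^{-1}(Z_j)$ for some $j$, and
therefore $v_*\ge a'_j\circ\pi-\eps$ on $K$. By
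Proposition~\ref{prop-cantor} and \eqref{eq-gap},
$v(x_0)\ge\theta/2-4\eps$.

In the same way, each $v\in\UU_{-g}$ satisfies $v_*\ge-a_j\circ\pi-\eps$ on $K$
for some $j$, and so $v(x_0)\ge-4\eps$. Consequently
\[
\lP g(x_0)\le4\eps<\frac\theta2-4\eps\le\uP g(x_0).\qedhere
\]
\end{proof}

\end{document}
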